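\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the KAM theorem with large perturbation,\\
with application to networks of Duffing oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan, Chen and Li showed that a non-degenerate analytic Hamiltonian
$\ve^{-a}H_0(I)+\ve^{-b}R(\theta,t,I)$, $a>b>0$, has invariant tori with
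prescribed Diophantine frequencies when $\ve$ is small. We give a short
self-contained proof. A single repeated step, based on the contraction
principle, replaces both their normal form iteration and their Newton
iteration. We also recover their application to networks of Duffing
oscillators.
\end{abstract}

\section{Introduction}

A linear oscillator driven at its own frequency has unbounded solutions.
When the restoring force is superlinear, the frequency changes with the
amplitude, and one can hope for Lagrangian stability, that is, boundedness of
all solutions for all time. Morris \cite{Morris} proved this for
$\ddot x+2x^3=p(t)$ with $p$ periodic, and Dieckerhoff--Zehnder \cite{DZ} for
\[
\ddot x+x^{2n+1}+\sum_{j=0}^{2n}p_j(t)x^j=0,\qquad n\ge1,
\]
with smooth periodic coefficients. Both proofs rest on Moser's twist theorem
\cite{Moser}.

Yuan--Chen--Li \cite{YCL} considered the network
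\begin{equation}\label{duffing}
\ddot x_i+x_i^{2n+1}+\p_{x_i}F(x,t)=0,\quad i=1,\dots,m,\qquad
F=\sum_{|\alpha|\le 2n+1}p_\alpha(t)x^\alpha,
\end{equation}
with real analytic $2\pi$-periodic coefficients $p_\alpha$. At amplitudes of
order $1/\ve$ it takes the form
\begin{equation}\label{ham}
\dot\theta=\p_IH,\quad \dot I=-\p_\theta H,\qquad
H=\ve^{-a}H_0(I)+\ve^{-b}R(\theta,t,I),
\end{equation}
with $a=n$ and $b=n-1$. Write $\omega(I)=\p_IH_0(I)$. After $H$ is multiplied
by $\ve^a$, the perturbation has size $\ve^{a-b}$ and the divisors are
$\la k,\omega\ra+\ve^al$. If $b>0$, the divisor of the mode $(k,l)=(0,1)$ is
already much smaller than the perturbation. The classical KAM theorem
therefore does not apply directly.

In \cite{YCL} invariant tori are constructed in three stages. A finite
iteration reduces the $\theta$-dependent terms to a high power of $\ve$. A
large change of the angles then removes $t$ from the remaining terms. Finally
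a second, infinite iteration of Kolmogorov type is run, with four homological
equations in each step. Chen \cite{Chen} follows the same plan for finitely
smooth $R$.

In the present paper there is only one kind of step, and its parameters form
geometric sequences. Three observations make this possible.
\begin{enumerate}
\item[(i)] The truncated Hamilton--Jacobi equation can be solved exactly. Its
nonlinear term contains the generating function $S$ only through
$\p_\theta S$, which has no modes with $k=0$. The divisors $\ve^al$ do not
enter this term, and the contraction principle applies.
\item[(ii)] The strip of analyticity in $t$ may shrink to zero. If it shrinks
by the factor $\ve^a$ each time, a large change of the angles is harmless, and
the first step is the same as all the others.
\item[(iii)] It is enough to find the section $t=0$ of the torus, and Montel's
theorem provides it. Analyticity in $t$ and the embedding property follow from
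invariance, so we need not prove that the composed transformations converge.
\end{enumerate}
No KAM or averaging theorem is quoted.

Several ingredients come from earlier work. Fourier truncation on shrinking
action domains is due to Arnold \cite{Arnold}. Koch \cite{Koch} eliminates a
whole set of non-resonant modes in each step, and Giorgilli--Morbidelli
\cite{GM} obtain KAM tori by iterating normal forms with exponentially small
remainders. Closest to (i) is the work of Bricmont--Gaw\k{e}dzki--Kupiainen
\cite{BGK}, who prove the classical theorem by solving, scale by scale, fixed
point equations of the same shape as \eqref{fixed} below. A different fixed
point proof of the classical theorem is given in \cite{AS}. The use of reality
to control a large change of the angles on a thin complex domain is taken
from \cite{YCL}.

We fix some notation. Let $\T=\R/2\pi\Z$. We put $|k|=\sum|k_i|$ for integer
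vectors and $|z|=\max|z_i|$ for all other vectors, and use the operator norm
for matrices. Functions are $2\pi$-periodic in the angles and in $t$. On a
complex domain, real analytic means holomorphic and real at real points.

\begin{thm}\label{main}
Let $a>\max(b,0)$ and $C_1>1$, and let $G\subset\R^d$ be a closed cube, for
instance $[1,2]^d$. Assume that
\begin{enumerate}
\item $H_0$ and $R$ are real analytic for
$|\im\theta|,\ |\im t|,\ \operatorname{dist}(I,G)<2s_0$, and satisfy
$|H_0|\le c_1$, $|R|\le c_2$ there;
\item $|\det\p_I^2H_0|\ge c_3>0$ on $G$.
\end{enumerate}
Then there is $\ve^*=\ve^*(a,b,d,c_1,c_2,c_3,s_0,C_1)>0$ with the following
property. Let $0<\ve<\ve^*$, $K_0=(\log\frac1\ve)^{C_1}$ and
$\gamma=K_0^{-2}$. Let $I_0\in G$, and suppose that $\omega=\omega(I_0)$
satisfies, for $(k,l)\in\Z^d\times\Z$,
\begin{align}
|\ve^{-a}\la k,\omega\ra+l|&\ge\frac{\ve^{-a}\gamma}{|k|^{d+1}}
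&&\text{if } k\ne0,\ |k|+|l|\le K_0,\label{dc1}\\
|\ve^{-a}\la k,\omega\ra+l|&\ge\frac{\gamma}{(1+|k|)^{d+1}}
&&\text{if } |k|+|l|>K_0.\label{dc2}
\end{align}
Then \eqref{ham} has an invariant $(d+1)$-torus with frequency vector
$(\ve^{-a}\omega,1)$. More precisely, there is a real analytic embedding
\[
\T^{d+1}\ni(\phi,t)\mapsto\bigl(\phi+u(\phi,t),\ t,\ I_0+v(\phi,t)\bigr),
\qquad |v|\le\ve^{(a-b)/3},
\]
which maps each line $t\mapsto(\phi+\ve^{-a}\omega t,t)$ to a solution of
\eqref{ham}.
\end{thm}

For the network we obtain the following consequence.

\begin{thm}\label{appl}
Let $B_E$ be the set of initial data with
$\sum_i\bigl(\frac12\dot x_i^2+\frac1{2n+2}x_i^{2n+2}\bigr)\le E$. There are
measurable sets $B_E'\subset B_E$, with $\Leb B_E'/\Leb B_E\to1$ as
$E\to\infty$, such that every solution of \eqref{duffing} starting in $B_E'$
at $t=0$ is quasi-periodic. In particular it satisfies
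$\sup_{t\in\R}(|x(t)|+|\dot x(t)|)<\infty$.
\end{thm}

\begin{rmk}\label{measure}
In a fixed bounded set, the frequencies violating \eqref{dc1} or \eqref{dc2}
have measure $O(1/K_0)$. Indeed, $k=0$ excludes nothing. For each $k\ne0$,
\eqref{dc1} excludes $O(K_0)$ slabs of width $O(\gamma|k|^{-d-2})$, and
\eqref{dc2} excludes $O(\ve^{-a}|k|)$ slabs of width
$O(\ve^a\gamma|k|^{-d-2})$. The sum over $k$ is $O(\gamma K_0)$.
\end{rmk}

\begin{rmk}
Theorem \ref{main} is \cite[Theorem 1.1]{YCL}, with the same Diophantine
conditions. The frequency vector is written there as $(\omega(I_0),2\pi)$; the
factor $\ve^{-a}$ appears in \cite[Corollary 3.2]{YCL}, and $2\pi$ is the
period in $t$.

The statement in \cite{YCL} lists only bounds on the real domain, but its
proof fixes $s_0$, bounds on the complex domain, and $C_1>1$, as we do. Real
bounds alone cannot determine $\ve^*$. For example, take $G=[1,2]$, $I_0=1$ and
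$H_0=I^2/2+cI$, with $c\in[0,1]$ chosen so that \eqref{dc1} and \eqref{dc2}
hold. Let $R=-e^{N(1-I)}$ with $N=\ve^{(b-a)/2}$. Then $|R|\le1$ on $G$, but
$\ve^a\dot\theta=I+c+N^{-1}e^{N(1-I)}>\omega(I_0)$ for every real $I$.
\end{rmk}

\begin{rmk}
Theorem \ref{appl} is Lagrangian stability ``for almost all initial data'' in
the asymptotic sense used in \cite[Section 5]{YCL} and defined in
\cite[Remark 1.3]{Chen}. We do not claim that the exceptional set has measure
zero.
\end{rmk}

\section{Normal Form}

From now on $C$ denotes constants that depend only on
$a,b,d,c_1,c_2,c_3,s_0,C_1$, and $\ve$ is small in terms of these. In
particular, nothing depends on $I_0$ or on the step $j$.

Put $\lambda=\ve^a$. By the \emph{system of} a function $\mathcal H$ we mean
$\lambda\dot\theta=\p_I\mathcal H$, $\lambda\dot I=-\p_\theta\mathcal H$. When
$I_0$ is moved to the origin, \eqref{ham} becomes the system of
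\[
H^{(0)}=H_0(I_0+I)-H_0(I_0)+\ve^{a-b}R(\theta,t,I_0+I).
\]
For $j\ge0$ define
\begin{itemize}
\item $K_j=\lambda^{-2j}K_0$ and $M_j=K_j^{2d+6}$;
\item $s_j=\lambda^js_0$ and $r_j=\lambda^{(8d+24)j}\ve^{(a-b)/3}$;
\item $D_j=D(s_j,r_j)$, where
$D(s,r)=\{(\theta,t,I)\in\mathbb C^{2d+1}:
|\im\theta|<s_0+s,\ |\im t|<s,\ |I|<r\}$.
\end{itemize}
These sequences have three properties:
\begin{gather}
|\la k,\omega\ra+\lambda l|\ge K_j^{-d-3}
\quad\text{if } k\ne0,\ |k|+|l|\le K_j,\label{P1}\\
M_jr_j^{1/2}=M_0r_0^{1/2}=:\eta,\quad\text{and }\eta\to0\text{ as }\ve\to0,
\label{P2}\\
s_j^{-d-1}e^{-K_js_j/4}\le r_{j+1}^3.\label{P3}
\end{gather}
For $j=0$, \eqref{P1} follows from \eqref{dc1}. For $j\ge1$, \eqref{dc1} and
\eqref{dc2} give the lower bound $\lambda\gamma(2K_j)^{-d-1}$, which suffices
because $K_j^{-2}\le\lambda^4\gamma$. Property \eqref{P2} holds because $M_0$
is a power of $\log\frac1\ve$. Finally,
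\[
K_js_j\ge s_0(j+1)\bigl(\log\tfrac1\ve\bigr)^{C_1},\qquad
\log\bigl(s_j^{-d-1}r_{j+1}^{-3}\bigr)\le C(j+1)\log\tfrac1\ve,
\]
so \eqref{P3} follows from $C_1>1$.

Let $\Omega_0=\p_I^2H_0(I_0)$. Our induction hypothesis is that $H^{(j)}$ is
real analytic on $D_j$ and satisfies there
\begin{equation}\label{ind}
H^{(j)}=\la\omega,I\ra+\tfrac12\la\Omega_jI,I\ra+f_j(\theta,t,I),\qquad
|f_j|\le r_j^{5/2},\qquad |\Omega_j-\Omega_0|\le\sum_{i<j}r_i^{1/3},
\end{equation}
with $\Omega_j$ real and symmetric. It holds for $j=0$, since
$\ve^{a-b}=r_0^3$ and Taylor's formula gives $|f_0|\le Cr_0^3$. It implies
$|\Omega_j-\Omega_0|\le2r_0^{1/3}$, and hence $|\Omega_j|,|\Omega_j^{-1}|\le C$.

In this section and the next we omit the subscript $j$, and write $+$ for $j+1$.

\begin{lem}\label{nf}
If $H^{(j)}$ satisfies \eqref{ind}, there are real analytic functions
$S(\theta,t,y)$, $h(y)$, $Z(\theta,t,y)$ on $D(s,r/2)$ such that
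\begin{gather}
\lambda\p_tS+H^{(j)}(\theta,t,y+\p_\theta S)
=\la\omega,y\ra+\tfrac12\la\Omega y,y\ra+h(y)+Z,\label{HJ}\\
|\p_\theta S|,\ \lambda|S|,\ \lambda|\p_tS|\le2\eta r^2,\qquad
|h|\le2r^{5/2}.\label{Sest}
\end{gather}
Moreover, $|Z|\le Cr_+^3$ on $D(s/2,r/2)$.
\end{lem}

\begin{proof}
Consider the real Banach space of bounded real analytic functions $g$ on
$D(s,r/2)$, with the supremum norm. Let
$g_{kl}=\widehat g(k,l,y)e^{\ii(\la k,\theta\ra+lt)}$ be the terms of the
Fourier series of $g$. Each of them is an average of real translates of $g$
multiplied by factors of modulus one, so $|g_{kl}|\le\|g\|$ on $D(s,r/2)$.
Shifting each $\theta_i$ and $t$ by $\pm\ii s/2$, we deduce that
\begin{equation}\label{decay}
|g_{kl}|\le\|g\|\,e^{-(|k|+|l|)s/2}\quad\text{on }D(s/2,r/2).
\end{equation}
Define
\begin{equation}\label{L}
Lg=\sum_{0<|k|+|l|\le K}\frac{\ii\,g_{kl}}{\la k,\omega\ra+\lambda l},
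\qquad\text{so that}\qquad
\bigl(\lambda\p_t+\la\omega,\p_\theta\ra\bigr)Lg
=-\sum_{0<|k|+|l|\le K}g_{kl}.
\end{equation}
The operator $L$ preserves reality. The sum has at most
$(2K+1)^{d+1}\le K^{d+2}$ terms, and every divisor has modulus at least
$\lambda K^{-d-3}$. In $\p_\theta Lg$ only the terms with $k\ne0$ survive, and
for these \eqref{P1} gives the better bound $K^{-d-3}$. Hence
\begin{equation}\label{Lest}
\|\p_\theta Lg\|,\ \lambda\|Lg\|,\ \lambda\|\p_tLg\|\le M\|g\|.
\end{equation}

Put $Q(I)=\frac12\la\Omega I,I\ra$ and consider the equation
\begin{equation}\label{fixed}
g=\mathcal Tg:=(Q+f)(\theta,t,y+\p_\theta Lg)-Q(y)
\end{equation}
on the ball $\|g\|\le2r^{5/2}$. On this ball
$\|\p_\theta Lg\|\le2\eta r^2<r/4$ by \eqref{Lest} and \eqref{P2}. By Cauchy's
estimate, $|\p_I(Q+f)|\le Cr$ on $D(s,3r/4)$. So $\mathcal T$ is well defined,
with Lipschitz constant at most $CrM\le C\eta\le\frac12$. Since
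$\mathcal T0=f$ has norm at most $r^{5/2}$, $\mathcal T$ maps the ball into
itself and has a fixed point $g$. Set
\[
S=Lg,\qquad h=g_{00},\qquad Z=\sum_{|k|+|l|>K}g_{kl}.
\]
By \eqref{fixed}, the left side of \eqref{HJ} equals
$\la\omega,y\ra+Q(y)+g+(\lambda\p_t+\la\omega,\p_\theta\ra)S$. Thus \eqref{HJ}
follows from \eqref{L}, and \eqref{Sest} follows from \eqref{Lest}. On
$D(s/2,r/2)$, \eqref{decay} and \eqref{P3} give
\[
|Z|\le e^{-Ks/4}\sum_{k,l}e^{-(|k|+|l|)s/4}\le Cs^{-d-1}e^{-Ks/4}\le Cr_+^3.
\qedhere
\]
\end{proof}

\section{Iterative Lemma}

\begin{lem}\label{iter}
If $H^{(j)}$ satisfies \eqref{ind}, there are a Hamiltonian $H^{(j+1)}$
satisfying \eqref{ind} with $j+1$ in place of $j$, and an injective real
analytic map
\[
\Psi_j:D_{j+1}\to D_j,\qquad(\phi,t,\rho)\mapsto(\theta,t,I),
\]
which is symplectic for each $t$ and takes solutions of the system of
$H^{(j+1)}$ to solutions of the system of $H^{(j)}$. The functions
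$\theta-\phi$ and $I$ are periodic in $(\phi,t)$, and
$|\theta-\phi|\le r_j/\lambda$.
\end{lem}

\begin{proof}
Take $S,h,Z$ from Lemma \ref{nf}.

\emph{Fixing the frequency.} For $|y|\le r/4$ and $p=1,2,3$, Cauchy's estimate
gives $|\p^ph|\le Cr^{5/2-p}$. So $y\mapsto-\Omega^{-1}\p h(y)$ is a
contraction of the real cube $|y|\le r/8$ into itself. Let $\xi$ be its fixed
point, and put $\Omega_+=\Omega+\p^2h(\xi)$. Then
$|\Omega_+-\Omega|\le Cr^{1/2}\le r^{1/3}$. For $y=\xi+\rho$ with $|\rho|<r_+$
we have $|y|<r/4$, and Taylor's formula gives
\begin{equation}\label{taylor}
\la\omega,y\ra+\tfrac12\la\Omega y,y\ra+h(y)
=\text{const}+\la\omega,\rho\ra+\tfrac12\la\Omega_+\rho,\rho\ra+\tilde h(\rho),
\qquad|\tilde h|\le Cr^{-1/2}r_+^3.
\end{equation}

\emph{The change of variables.} Let $V=\p_yS$. We define $\Psi_j$ by
\begin{equation}\label{change}
I=y+\p_\theta S(\theta,t,y),\qquad\phi=\theta+V(\theta,t,y),\qquad y=\xi+\rho.
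\end{equation}
Since $\eta$ is small, \eqref{Sest} and Cauchy's estimate in $y$ give, on
$D(s,r/4)$,
\[
|\p_\theta V|\le r,\qquad|V|,\ |\p_tV|\le r/\lambda,\qquad|\p_yV|\le1/\lambda.
\]
For $j=0$ the function $V$ may be large, but it is real at real points.
Suppose that $|\im\theta|\le s_0+s/3$, $|\im t|<s_+=\lambda s$ and
$|\rho|<r_+\le\lambda r$. Comparing $V(\theta,t,y)$ with its value at the real
part of $(\theta,t,y)$, we get
\[
|\im V|\le2s_0r+\frac r\lambda\,s_++\frac{r_+}\lambda\le Cr\le\frac s6,
\]
because $r/s\le r_0/s_0$ is small. Also $s_+\le s/6$. Hence, for
$(\phi,t,\rho)\in D_{j+1}$, the map $\theta\mapsto\phi-V(\theta,t,y)$ is a
contraction of the strip $|\im\theta|\le s_0+s/3$ into itself. Its fixed point
$\theta(\phi,t,\rho)$ is real analytic, being the uniform limit of the iterates
starting at $\phi$. By uniqueness, $\theta-\phi$ is periodic. As
$|I|\le r/4+2\eta r^2<r$, \eqref{change} defines a map $D_{j+1}\to D_j$. It is
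injective because the derivative of $y\mapsto y+\p_\theta S$ is within $Cr$ of
the identity for $|y|<r/4$.

\emph{The new Hamiltonian.} From \eqref{change},
\[
\la I,d\theta\ra-\la y,d\phi\ra=d\bigl(S-\la y,V\ra\bigr)-\p_tS\,dt.
\]
So, as for any generating function, $\Psi_j$ is symplectic for each $t$, and
the transformed system is that of $H^{(j)}+\lambda\p_tS$. By \eqref{HJ} and
\eqref{taylor}, this function equals, up to a constant,
\[
H^{(j+1)}=\la\omega,\rho\ra+\tfrac12\la\Omega_+\rho,\rho\ra+f_+,\qquad
f_+=\tilde h(\rho)+Z(\theta(\phi,t,\rho),t,\xi+\rho).
\]
The argument of $Z$ lies in $D(s/2,r/2)$. Therefore
$|f_+|\le Cr^{-1/2}r_+^3\le C\lambda^{1/2}r_+^{5/2}\le r_+^{5/2}$.
\end{proof}

\section{Proof of the KAM theorem}\label{limit}

By Lemma \ref{iter}, for every $j$ we have $H^{(j)}$ and a map
$\Phi_j=\Psi_0\circ\dots\circ\Psi_{j-1}:D_j\to D_0$ of the form
\begin{equation}\label{Phi}
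\Phi_j(\phi,t,\rho)=(\phi+u_j,\,t,\,v_j),\qquad
|u_j|\le2r_0/\lambda,\qquad|v_j|\le r_0,
\end{equation}
with $u_j,v_j$ periodic in $(\phi,t)$. We now fix $\ve$ and let $j\to\infty$.
The constants in $O(\cdot)$ may depend on $\ve$, but not on $j$ or $I_0$.
Angles are lifted to $\R^d$.

At real points with $|\rho|\le r_j/2$, Cauchy's estimate shows that the system
of $H^{(j)}$ satisfies
\[
\dot\rho=O(r_j^{5/2}),\qquad\lambda\dot\phi=\omega+\Omega_j\rho+O(r_j^{3/2}).
\]
So for large $j$, a real solution with $|\rho(0)|\le r_j/4$ exists for
$|t|\le T_j:=r_j^{-5/4}$, and on this interval
\begin{equation}\label{orbit}
\rho(t)=\rho(0)+O(r_j^{5/4}),\qquad
\phi(t)=\phi(0)+\frac t\lambda\Bigl(\omega+\Omega_j\rho(0)+O(r_j^{5/4})\Bigr).
\end{equation}
At the same points, the derivatives of $\Phi_j$ in $(\phi,\rho)$ are
$O(r_j^{-1})$, by \eqref{Phi} and Cauchy's estimate.

Let $X^t$ be the solution map, from time $0$ to time $t$, of the system of
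$H^{(0)}$. Put $\nu=\omega/\lambda$ and
$W_j(\phi)=(\phi+u_j(\phi,0,0),\,v_j(\phi,0,0))$. Applying $\Phi_j$ to
\eqref{orbit} with $\rho(0)=0$ and $t=2\pi$, we obtain
\[
X^{2\pi}(W_j(\phi))=W_j(\phi+2\pi\nu)+O(r_j^{1/4}),\qquad\phi\in\R^d.
\]
The periodic functions $W_j(\phi)-(\phi,0)$ are holomorphic and uniformly
bounded for $|\im\phi|<s_0$. By Montel's theorem, a subsequence of $W_j$
converges locally uniformly to a real analytic map $W$. The solution starting
at $W_j(\phi)$ stays in $|I|\le r_0$ for $|t|\le T_j$, and $T_j\to\infty$.
Since $H^{(0)}$ is defined on the larger set $|I|<2s_0$, continuous dependence
shows that the solution starting at $W(\phi)$ exists and stays in $|I|\le r_0$
for all time, and that
\begin{equation}\label{inv}
X^{2\pi}(W(\phi))=W(\phi+2\pi\nu).
\end{equation}

We check that $W$ is an embedding of $\T^d$. By \eqref{P1},
$\la k,\nu\ra\notin\Z$ for $k\ne0$, so the forward orbits of the translation by
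$2\pi\nu$ are dense in $\T^d$. Suppose that $W(\phi+c)=W(\phi)$ for some
$\phi,c\in\R^d$. By \eqref{inv} this identity holds along the orbit of $\phi$,
and hence for all $\phi$. Averaging its first component over $\T^d$ gives
$c=0$. In the same way, $\p W(\phi)c=0$ at one point implies $\p W\,c=0$
everywhere, and averaging gives $c=0$. Since $W(\phi)-(\phi,0)$ is periodic,
$W$ induces an injective immersion of $\T^d$, that is, an embedding.

Finally define $u,v$ by
\[
\bigl(\phi+u(\phi,t),\,v(\phi,t)\bigr)=X^t\bigl(W(\phi-t\nu)\bigr).
\]
The right side is real analytic in $(\phi,t)$ and is an embedding for each $t$.
The functions $u,v$ are periodic in $\phi$. They are periodic in $t$ by
\eqref{inv} and the identity $X^{t+2\pi}=X^t\circ X^{2\pi}$. Also
$|v|\le r_0=\ve^{(a-b)/3}$, and the line $(\phi+t\nu,t)$ is mapped to the
solution $X^t(W(\phi))$. This proves Theorem \ref{main}.\qed

\section{Application to coupled Duffing oscillators}

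Remark \ref{measure} counts frequencies, whereas Theorem \ref{appl} counts
initial data. The next lemma passes from the former to the latter. Here $o(1)$
refers to $\ve\to0$. The function $R$ may depend on $\ve$, provided that $s_0$
and $c_2$ do not.

\begin{lem}\label{vol}
In Theorem \ref{main}, assume also that $I\mapsto\omega(I)$ is injective on
$G$. Then there is a subset of $\T^d\times G$, of measure
$(2\pi)^d\Leb G-o(1)$, whose points are initial data at $t=0$ of
quasi-periodic solutions of \eqref{ham}.
\end{lem}

\begin{proof}
Let $\Theta$ be the compact set of those $I_0\in G$ which satisfy \eqref{dc1}
and \eqref{dc2}. By Remark \ref{measure} and the non-degeneracy of $H_0$,
$\Leb(G\setminus\Theta)=o(1)$.

Fix $\ve$, take $j$ large, and tile the frequency space by cubes $q$ of side
$r_j^{9/8}$. Let $q'$ be $q$ shrunk about its centre by the factor $1-\ve$. For
each $q$ meeting $\omega(\Theta)$, choose $I_q\in\Theta$ with
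$\omega(I_q)\in q$, and construct $\Phi_j$ and $\Omega_j$ for $I_0=I_q$. Let
$A_q$ be the set of initial data for \eqref{ham} which corresponds under
$\Phi_j$, at $t=0$, to
\[
\{(\phi,\rho)\in\T^d\times\R^d:\ \omega(I_q)+\Omega_j\rho\in q'\}.
\]
On this set $\rho=O(r_j^{9/8})$, so $|\rho|\le r_j/4$. The map $\Phi_j$ is
injective and preserves volume. For large $j$, \eqref{ind} and the uniform
continuity of $\omega^{-1}$ give $|\Omega_j-\p_I^2H_0|\le3r_0^{1/3}$ on
$G\cap\omega^{-1}(q)$. Hence
\[
\Leb A_q=\frac{(2\pi)^d\Leb q'}{|\det\Omega_j|}
\ge(1-o(1))(2\pi)^d\Leb\bigl(G\cap\omega^{-1}(q)\bigr).
\]
For a solution starting in $A_q$, \eqref{Phi} and \eqref{orbit} show that
$\lambda(\theta(T_j)-\theta(0))/T_j$ is within $O(r_j^{5/4})$ of $q'$. For
large $j$ this vector lies in the interior of $q$, so the sets $A_q$ are
disjoint. Their union $A^{(j)}$ therefore has measure at least
$(2\pi)^d\Leb G-o(1)$.

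All the $A^{(j)}$ lie in the $r_0$-neighbourhood of $\T^d\times G$. So the set
$A$ of points belonging to infinitely many $A^{(j)}$ obeys the same lower bound,
and its part outside $\T^d\times G$ has measure $o(1)$.

Let $z\in A$. Since the derivatives of $\Phi_j$ in $\rho$ are $O(r_j^{-1})$,
for infinitely many $j$ we have $z=(0,I_j)+W_j(\phi_j)+O(r_j^{1/8})$, where
$W_j$ is constructed for some $I_j\in\Theta$. Pass to a subsequence along which
$I_j$ converges in $\Theta$ and $\phi_j$ converges in $\T^d$. The estimates of
Section \ref{limit} are uniform in $I_0$, so the passage to the limit made there
applies to these $W_j$. It shows that $z$ lies on an invariant torus with
frequency vector $(\ve^{-a}\omega(\lim I_j),1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
We rescale as in \cite{YCL}. Put $E=\ve^{-2n-2}$, $x=\ve^{-1}\tilde x$ and
$\dot x=\ve^{-n-1}\tilde y$. Then \eqref{duffing} has the Hamiltonian
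\[
\ve^{-n}\sum_{i=1}^m\Bigl(\frac{\tilde y_i^2}2+\frac{\tilde x_i^{2n+2}}{2n+2}\Bigr)
+\ve^{-(n-1)}\sum_{|\alpha|\le2n+1}\ve^{2n+1-|\alpha|}p_\alpha(t)\tilde x^\alpha.
\]
Each uncoupled oscillator has real analytic action-angle variables away from
the origin. The area enclosed by an energy curve is proportional to the energy
raised to the power $\frac12+\frac1{2n+2}$. So we obtain \eqref{ham} with $d=m$,
$a=n$, $b=n-1$ and
\[
H_0(I)=\kappa\sum_{i=1}^mI_i^{(2n+2)/(n+2)},\qquad\kappa=\kappa(n)>0.
\]
The exponent is greater than one. Hence the assumptions of Lemma \ref{vol} hold
on each cube $G=[\sigma,1/\sigma]^m$, $0<\sigma<1$, with constants independent
of $\ve$.

Up to a null set, $B_E$ becomes the fixed bounded set $\T^m\times\{H_0\le1\}$,
and ratios of volumes are unchanged. By Lemma \ref{vol}, the initial data in
$\T^m\times G$ give quasi-periodic solutions outside a set whose measure tends
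to zero as $E\to\infty$. The measure of $\{H_0\le1\}\setminus G$ tends to zero
with $\sigma$. Letting first $E\to\infty$ and then $\sigma\to0$ proves the
theorem.
\end{proof}

\end{document}
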